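\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hb}{\bar{\mathcal H}}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
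\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks

\begin{document}
\title[Regularization thresholds for kernel CCA]{Sharp regularization thresholds for kernel canonical correlation analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the regularization parameter $\eps_n$ of kernel canonical correlation analysis may tend to zero, which answers a question of Fukumizu, Bach and Gretton for bounded kernels. Their condition $n^{1/3}\eps_n\to\infty$ is replaced by $\liminf n\eps_n/\log n>0$ if the conditional expectation operator is compact, and by $n\eps_n\to\infty$ if the mean square contingency is finite. In the latter case, $\liminf n\eps_n^2>0$ gives convergence in Hilbert--Schmidt norm. For Gaussian, Laplace and Mat\'ern kernels on $\RR^d$, each of the three conditions is also necessary for consistency over the respective class of distributions.
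\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(X,Y)$ be a random pair with values in a product $\mathcal X\times\mathcal Y$ of Polish spaces, and let $\HH_X$, $\HH_Y$ be reproducing kernel Hilbert spaces on $\mathcal X$ and $\mathcal Y$. Nonlinear canonical correlation analysis (CCA) looks for functions $f$ and $g$ for which $f(X)$ and $g(Y)$ are as strongly correlated as possible. Given independent copies $(X_i,Y_i)$, $i=1,\dots,n$, \emph{kernel CCA} \cite{Akaho,BachJordan} solves
\begin{equation}\label{eq:kcca}
\hat\rho_1=\max_{f,g\neq0}\frac{\Cov_n(f,g)}{\big(\Var_nf+\eps_n\norm{f}_{\HH_X}^2\big)^{1/2}\big(\Var_ng+\eps_n\norm{g}_{\HH_Y}^2\big)^{1/2}}.
\end{equation}
Here $\Cov_n$ and $\Var_n$ refer to the empirical distribution, and $\eps_n>0$ is the regularization parameter. Equivalently, one computes the singular value decomposition of
\begin{equation}\label{eq:Vhat}
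\hat V_n=(\hat C_Y+\eps_n)^{-1/2}\,\hat C_{YX}\,(\hat C_X+\eps_n)^{-1/2},
\end{equation}
where $\hat C_X$, $\hat C_Y$, $\hat C_{YX}$ are the empirical covariance operators. The operator $\hat V_n$ estimates the \emph{normalized cross-covariance operator} $V$. The parameter has to tend to zero to remove the bias, but if it does so too quickly, then \eqref{eq:kcca} picks up spurious correlations. Our aim is to locate the borderline.

The earlier work on this question is as follows. For smoothed CCA of random curves, Leurgans, Moyeed and Silverman \cite{LMS} obtained consistency when $n^{1/2}\eps_n\to\infty$. Fukumizu, Bach and Gretton \cite{FBG} proved that $\hat V_n\to V$ in operator norm if $V$ is compact and
\begin{equation}\label{eq:old}
\eps_n\to0,\qquad n^{1/3}\eps_n\to\infty.
\end{equation}
They deduced convergence of the singular vectors in the kernel norm and of the canonical functions in $L^2$, and they asked whether the order in \eqref{eq:old} can be improved. Convergence in Hilbert--Schmidt norm, for Hilbert--Schmidt $V$, was shown under \eqref{eq:old} in \cite{FGSS}. Rates under additional spectral assumptions are given in \cite{CaiSun,FanLian}. Condition \eqref{eq:old} is still the one used in \cite{Gorecki} and quoted in the recent survey \cite{Karakasis}.

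For bounded kernels, the operator Bernstein inequality \cite{Minsker}, applied to the whitened operators of \cite{Caponnetto}, relaxes \eqref{eq:old} to $n\eps_n/\log n\to\infty$. We regard this as known and take it as the benchmark. That argument needs $\hat C_X+\eps_n$ to approximate $C_X+\eps_n$ with vanishing relative error, which can fail for $n\eps_n=O(\log n)$ by the coupon collector effect. Both of our operator norm thresholds lie in this range, and the proofs do not use such an approximation.

For bounded kernels and $\eps_n\to0$ we obtain the following.
\begin{itemize}
\item If the conditional expectation operator is compact, then $\hat V_n\to V$ in operator norm as soon as $n\eps_n\ge c\log n$, however small $c>0$ is (Theorem~\ref{thm:compact}).
\item If the mean square contingency is finite, then $n\eps_n\to\infty$ suffices, with no logarithm (Theorem~\ref{thm:main}). This is the main result.
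\item In both cases the canonical functions converge in $L^2$. They need not belong to the kernel spaces, and no source condition or eigenvalue decay is assumed (Corollary~\ref{cor:functions}).
\item For finite mean square contingency, convergence in Hilbert--Schmidt norm holds if $\eps_n\geq cn^{-1/2}$ (Corollary~\ref{cor:HS}).
\item For the usual kernels on $\RR^d$, none of these three conditions can be weakened (Theorem~\ref{thm:lower}).
\end{itemize}

Section~\ref{sec:notation} fixes the setting and provides a compression lemma. Convergence in operator norm is proved in Section~\ref{sec:analysis}, and its consequences are drawn in Section~\ref{sec:consequences}. Section~\ref{sec:optimality} contains the counterexamples. The estimate for random matchings behind the main result, and two auxiliary probabilistic bounds, are proved in the appendices.

\section{Notation and assumptions}\label{sec:notation}

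We write $P$ for the law of $(X,Y)$, $P_X$ and $P_Y$ for its marginals, and $P_n$ for the empirical measure. Integrals are abbreviated as in $P(fg)=\EE f(X)g(Y)$. The symbols $\Var$ and $\Cov$ refer to $P$, with the sample held fixed. Random quantities converge in probability, and $C$ denotes absolute constants. Definitions and statements given for $X$ apply to $Y$ as well.

\subsection{Kernels and covariance operators}

The first assumption is in force throughout.

\begin{assumption}[Kernels and parameter]\label{ass:kernel}
The spaces $\HH_X$, $\HH_Y$ are separable. Their kernels are measurable and satisfy $k_X(x,x)\le1$, $k_Y(y,y)\le1$. The sequence $\eps_n>0$ is deterministic and tends to zero.
\end{assumption}

Define $J_X\colon\HH_X\to L^2(P_X)$ by $J_Xf=f-Pf$. The covariance operator is $C_X=J_X^*J_X$, and $J_X=U_XC_X^{1/2}$ is the polar decomposition. Let
\[
T\colon L^2(P_X)\to L^2(P_Y),\qquad (Tf)(y)=\EE[f(X)\mid Y=y],
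\]
so that $\scalar{g}{Tf}=P(fg)$. The cross-covariance operator $C_{YX}=J_Y^*TJ_X$ factorizes as
\[
C_{YX}=C_Y^{1/2}VC_X^{1/2},\qquad V:=U_Y^*TU_X,
\]
and this is the operator $V$ of \cite{Baker,FBG}. Replacing $P$ by $P_n$ gives $\hat C_X$, $\hat C_Y$, $\hat C_{YX}$.

If $V$ is compact, then we denote its singular values by $\rho_1\ge\rho_2\ge\dots$, and its unit singular vectors by $\xi_j,\eta_j$, with $V\xi_j=\rho_j\eta_j$. For $\rho_j>0$ the \emph{canonical functions} $f_j=U_X\xi_j$ and $g_j=U_Y\eta_j$ have mean zero and variance one. They are estimated from the singular system $(\hat\rho_j,\hat\xi_j,\hat\eta_j)$ of $\hat V_n$ by
\[
\hat f_j=(\hat C_X+\eps_n)^{-1/2}\hat\xi_j,\qquad \hat g_j=(\hat C_Y+\eps_n)^{-1/2}\hat\eta_j .
\]
The pair $(\hat f_1,\hat g_1)$ solves \eqref{eq:kcca}.

\subsection{Dependence conditions}

We consider two classical conditions, see \cite{Breiman,Renyi}.

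\begin{assumption}[Compactness]\label{ass:compact}
The operator $T$ is compact.
\end{assumption}

\begin{assumption}[Finite mean square contingency]\label{ass:HS}
The law $P$ has a density $L$ with respect to $P_X\otimes P_Y$, and
\[
\chi:=\int L^2\,d(P_X\otimes P_Y)=\EE L(X,Y)<\infty .
\]
\end{assumption}

Under Assumption~\ref{ass:HS} the operator $T$ is Hilbert--Schmidt, so Assumption~\ref{ass:compact} holds. The number $\chi-1$ is the mean square contingency.

\begin{remark}
Suppose that $\HH_X+\RR$ and $\HH_Y+\RR$ are dense in the $L^2$-spaces, as they are for Gaussian, Laplace and Mat\'ern kernels. Then $\rho_1$ is the maximal correlation of $X$ and $Y$, and $\norm{V}_{HS}^2=\chi-1$ under Assumption~\ref{ass:HS}. Moreover, $V$ is compact if and only if $T$ is. Since $\hat V_n$ has finite rank, Assumption~\ref{ass:compact} is then necessary for $\norm{\hat V_n-V}\to0$.
\end{remark}

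\subsection{Joint tails}

To absorb the centering, let $\Hb_X=\HH_X+\RR$ be the space with kernel $(1+k_X)/2$. Its feature map $\phi_X$ satisfies $\norm{\phi_X(x)}\le1$, and $\norm{h+b}_{\Hb_X}^2\le2\norm{h}_{\HH_X}^2+2b^2$ for $h\in\HH_X$, $b\in\RR$. Put
\[
\kappa_n=\frac4{n\eps_n},\qquad
\mathcal B_X=\big\{f\in\Hb_X:\ P_nf^2\le1,\ \norm{f}_{\Hb_X}^2\le n\kappa_n\big\}.
\]
For $\xi\in\HH_X$ with $\norm\xi\le1$, the function $h=(\hat C_X+\eps_n)^{-1/2}\xi$ obeys $\Var_nh+\eps_n\norm h^2\le1$. Hence $f^\xi:=h-P_nh$ lies in $\mathcal B_X$. With $g^\eta\in\mathcal B_Y$ defined likewise,
\begin{equation}\label{eq:bilinear}
\scalar{\eta}{\hat V_n\xi}=P_n(f^\xi g^\eta).
\end{equation}

\begin{definition}[Joint tail]
For $M\ge1$ let
\[
\Delta_n(M)=\sup_{f\in\mathcal B_X,\,g\in\mathcal B_Y}\frac1n\sum_{i=1}^nu_i^2\,\one\{u_i\ge M\},\qquad u_i=\min\{|f(X_i)|,|g(Y_i)|\}.
\]
The joint tails are called \emph{negligible} if
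\begin{equation}\label{eq:negligible}
\lim_{M\to\infty}\limsup_{n\to\infty}\PP\big(\Delta_n(M)>\delta\big)=0\qquad\text{for all }\delta>0.
\end{equation}
\end{definition}

Suprema of this kind are semialgebraic functions of the Gram matrices, and so are suitably chosen coefficients of the minimum norm elements below. In particular, they are measurable.

\subsection{Compression at several levels}

The next lemma describes a function by few of its values, at many accuracies simultaneously. It combines the perceptron argument \cite{Novikoff} and sample compression \cite{Littlestone} with the use of the minimal norm in Talagrand's ellipsoid theorem \cite{Talagrand}. What matters is that all levels share one budget.

A \emph{test} for an element $f$ of a Hilbert space is a triple $(v,b,\gamma)$ with $\norm v\le1$, $\gamma>0$ and $\scalar fv\ge b$.

\begin{lemma}\label{lem:compress}
Let $\mathcal C_1,\dots,\mathcal C_r$ be finite families of tests for $f$, and let $F_1,\dots,F_r$ be closed convex sets containing $f$. There are subfamilies $\II_\ell\subset\mathcal C_\ell$ with
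\[
\sum_{\ell=1}^r\ \sum_{(v,b,\gamma)\in\II_\ell}\gamma^2\le\norm f^2
\]
such that, for each $\ell$, the element $h_\ell$ of minimal norm in
\[
\big\{h\in F_1\cap\dots\cap F_\ell:\ \scalar hv\ge b\text{ for all }(v,b,\gamma)\in\II_1\cup\dots\cup\II_\ell\big\}
\]
satisfies $\scalar{h_\ell}{v}\ge b-\gamma$ for all $(v,b,\gamma)\in\mathcal C_\ell$.
\end{lemma}

\begin{proof}
We maintain a closed convex set containing $f$, initially the whole space, and its element $h$ of minimal norm. When the set shrinks, the new minimizer $h'$ obeys $\norm{h'}^2\ge\norm h^2+\norm{h'-h}^2$. At stage $\ell$ we first intersect with $F_\ell$. Then, as long as some test in $\mathcal C_\ell$ has $\scalar hv<b-\gamma$, we put it into $\II_\ell$ and intersect with its half-space. This moves $h$ by more than $\gamma$, so $\norm h^2$ grows by at least $\gamma^2$. No test is chosen twice, and $\norm h\le\norm f$ at all times.
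\end{proof}

\section{Convergence analysis}\label{sec:analysis}

We first show that the joint tails are the only obstacle to convergence. Then we bound them under each of the two dependence conditions. Let $[f]$ denote $f$ clipped to the interval $[-M_n,M_n]$, where $M_n=\kappa_n^{-1/4}$. All $o_P(1)$ terms in the next two statements are uniform in $\norm\xi\le1$, $\norm\eta\le1$.

\begin{lemma}\label{lem:weak}
Let $n\eps_n\to\infty$. Then $P[f^\xi]^2\le1+o_P(1)$, and for every fixed $h\in L^2(P_X)$ both $P([f^\xi]h)$ and $P(f^\xi h)$ are equal to $\scalar{U_X\xi}{h}+o_P(1)$.
\end{lemma}

\begin{proof}
Write $f=f^\xi$. The first claim follows from Proposition~\ref{prop:ulln}, because $M_n\sqrt{\kappa_n}\to0$. Since $P_nf^2\le1$, we have for every $b>0$
\[
|P_n((f-[f])h)|\le b/M_n+\big(P_nh^2\one\{|h|>b\}\big)^{1/2}.
\]
Together with Proposition~\ref{prop:ulln}, this shows that $P([f]h)$, $P_n(fh)$ and $P(fh)$ differ by $o_P(1)$. By the first claim, it suffices to identify their value for $h$ in a set with dense linear span.

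If $h$ is constant, then $P_n(fh)=0=\scalar{U_X\xi}h$. If $h$ is orthogonal to $\Hb_X$ in $L^2(P_X)$, then $P(fh)=0=\scalar{U_X\xi}h$. Finally, if $h\in\HH_X$, then
\[
P_n(fh)=\scalar{\xi}{(\hat C_X+\eps_n)^{-1/2}\hat C_Xh}_{\HH_X},\qquad \scalar{U_X\xi}{h}=\scalar\xi{C_X^{1/2}h}_{\HH_X}.
\]
These differ by at most $(\sqrt{\eps_n}+\norm{\hat C_X^{1/2}-C_X^{1/2}})\norm h_{\HH_X}$. This tends to zero, since $\hat C_X\to C_X$ in norm by the law of large numbers.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let Assumption~\ref{ass:compact} hold and let $n\eps_n\to\infty$. If the joint tails are negligible, then $\norm{\hat V_n-V}\to0$.
\end{proposition}

\begin{proof}
With $f=f^\xi$ and $g=g^\eta$, identity \eqref{eq:bilinear} gives
\begin{align*}
\scalar\eta{(\hat V_n-V)\xi}={}&\underbrace{P_n(fg-[f][g])}_{I_1}+\underbrace{(P_n-P)([f][g])}_{I_2}\\
&+\underbrace{\scalar{[g]}{T[f]}-\scalar{U_Y\eta}{TU_X\xi}}_{I_3}.
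\end{align*}
\begin{description}
\item[$I_1$] Let $u$ and $v$ be the minimum and the maximum of $|f|$ and $|g|$. Then $|fg-[f][g]|\le uv\one\{v>M_n\}$ and $P_nv^2\le2$. Where $u<\sqrt{M_n}$, the bound is at most $v^2/\sqrt{M_n}$. On the rest we use the Cauchy--Schwarz inequality. Thus
\[
|I_1|\le2/\sqrt{M_n}+\big(2\Delta_n(\sqrt{M_n})\big)^{1/2},
\]
which tends to zero by \eqref{eq:negligible} and the monotonicity of $\Delta_n$.
\item[$I_2$] This term is $o_P(1)$ by Proposition~\ref{prop:ulln}.
\item[$I_3$] Replace $T$ by a finite rank operator at distance at most $\delta$. This changes $I_3$ by at most $\delta(2+o_P(1))$, and the new expression is $o_P(1)$, both by Lemma~\ref{lem:weak}.
\end{description}
As $\delta>0$ is arbitrary, the assertion follows.
\end{proof}

\subsection{The compact case}

\begin{theorem}\label{thm:compact}
Let Assumptions~\ref{ass:kernel} and~\ref{ass:compact} hold. If $\liminf_n n\eps_n/\log n>0$, then $\norm{\hat V_n-V}\to0$ in probability.
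\end{theorem}

\begin{proof}
We verify \eqref{eq:negligible}. Let $n$ be large, so that $\kappa_n\le1/88$ and $\kappa_n\log n\le c_0$ for a constant $c_0$. Fix $M\ge1$ and $s>0$. The levels $t$ run in decreasing order through those numbers $M,2M,4M,\dots$ that do not exceed $\sqrt{n\kappa_n}$, which is a uniform bound for the functions in $\mathcal B_X$ and $\mathcal B_Y$.

\emph{Step 1: compression.} Given $f\in\mathcal B_X$, we apply Lemma~\ref{lem:compress} with all $F_\ell=\Hb_X$. The tests at level $t$ are, for $i\le n$ and $\sigma=\pm1$,
\[
(\sigma\phi_X(X_i),t,t/4)\ \text{ if }\sigma f(X_i)\ge t,\qquad
(\sigma\phi_X(X_i),-t/4,t/4)\ \text{ if }|f(X_i)|\le t/4 .
\]
Let $h_t$ be the resulting element at level $t$, and $A_t=\{x:|h_t(x)|>t/2\}$. Then
\begin{equation}\label{eq:sandwich}
|f(X_i)|\ge t\ \Longrightarrow\ X_i\in A_t\ \Longrightarrow\ |f(X_i)|>t/4 .
\end{equation}
In the same way $g\in\mathcal B_Y$ yields sets $B_t$. Let $q_t-1$ be the number of tests selected for $f$ or $g$ at levels at least $t$. Summing geometric series, we get from the lemma and from \eqref{eq:sandwich}
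\begin{equation}\label{eq:budgets}
\sum_tt^2q_t\le\tfrac43(1+32)n\kappa_n=44n\kappa_n,\qquad \sum_tt^2P_n(X\in A_t)\le22 .
\end{equation}
In particular, $q_t\le n/2$.

\emph{Step 2: a union bound.} A \emph{code of size $q$} consists of a level $t$ and $q-1$ entries. Each entry names an index $i$, one of the variables $X,Y$, a sign, one of the two kinds of test, and a level. There are at most $\log_2n$ levels, hence at most $n^{2q}$ codes of size $q$ for large $n$. A code and the observations named in it determine a pair of sets $(A,B)$ as in Step~1. We take empty sets if the constraints are infeasible.

Fix a code with $q\le n/2$ and condition on the observations it names. At least $n/2$ observations remain, and they are independent of $(A,B)$. Let $N$ and $N'$ count those in $A\times\mathcal Y$ and in $A\times B$. Then $\EE\exp(-N)\le\exp(-nP_X(A)/4)$ and $\EE\exp(sN')\le\exp(n\mathrm e^sP(A\times B))$. By Markov's inequality, each of the bounds
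\begin{align}
P_X(A)&\le4P_n(X\in A)+\frac{16q\log n}n,\label{eq:marg}\\
P_n(A\times B)&\le\frac qn+\frac1s\Big(\mathrm e^sP(A\times B)+\frac{4q\log n}n\Big),\label{eq:joint}
\end{align}
and the analogue of \eqref{eq:marg} for $B$, fails with probability at most $n^{-4q}$. So they hold for all such codes with probability at least $1-3\sum_{q\ge1}n^{-2q}\to1$.

\emph{Step 3: summation.} On this event, \eqref{eq:budgets} and \eqref{eq:marg} give
\[
\sum_tt^2P_X(A_t)\le D:=88+704c_0,
\]
and likewise for $B_t$. In particular, $P_X(A_t)\le D/M^2$. Put
\[
\omega(a)=\sup\big\{\norm{T\one_A}/\norm{\one_A}:\ 0<P_X(A)\le a\big\},\qquad\sup\emptyset:=0 .
\]
Normalized indicators of sets with measure tending to zero converge weakly to zero. As $T$ is compact, $\omega(a)\to0$ for $a\to0$. Moreover,
\[
P(A_t\times B_t)\le\omega(D/M^2)\sqrt{P_X(A_t)P_Y(B_t)}.
\]
By \eqref{eq:sandwich}, the average in the definition of $\Delta_n(M)$ is at most $4\sum_tt^2P_n(A_t\times B_t)$. Hence \eqref{eq:joint} yields
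\[
\Delta_n(M)\le176\kappa_n+\frac4s\Big(\mathrm e^sD\,\omega(D/M^2)+176c_0\Big).
\]
Letting $n\to\infty$, then $M\to\infty$, and finally $s\to\infty$ proves \eqref{eq:negligible}, and Proposition~\ref{prop:reduction} applies.
\end{proof}

\subsection{The case of finite mean square contingency}

Above, every selected observation was charged $\log n$, which is too much when $n\eps_n$ grows slowly. We now condition on the $X$-values and the $Y$-values and leave only their pairing random, as in the broken sample problem \cite{DeGroot}. Pairs are split into light and heavy ones, following Kahn and Szemer\'edi \cite{FKS}. The heavy pairs are controlled by the next result, whose proof is in Appendix~\ref{app:matching}. The bound does not depend on the number of points.

\begin{proposition}\label{prop:matching}
Fix $x_1,\dots,x_a\in\mathcal X$, $y_1,\dots,y_b\in\mathcal Y$, and weights $w_e\ge0$ for the edges $e=(i,j)$, $i\le a$, $j\le b$. Let $\Pi$ be a random set of edges with
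\begin{equation}\label{eq:spread}
\PP(F\subset\Pi)\le\prod_{e\in F}w_e\qquad\text{for every set $F$ of edges.}
\end{equation}
Put $\Omega=\sum_e\min\{w_e,1\}^2$, and let $0<\kappa\le1$, $\Lambda\ge3$. With probability at least $1-\kappa$, all $f\in\Hb_X$, $g\in\Hb_Y$ with
\[
\norm f^2\le\kappa,\quad\norm g^2\le\kappa,\quad\sum_if(x_i)^2\le1,\quad\sum_jg(y_j)^2\le1
\]
satisfy, with $u_{(i,j)}=\min\{|f(x_i)|,|g(y_j)|\}$,
\[
\sum_{e\in\Pi}u_e^2\,\one\{u_e^2\ge4\Lambda w_e\}\le C\Big(\sqrt\kappa+\frac{1+\Omega}{\sqrt\Lambda}\Big).
\]
\end{proposition}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:kernel} and~\ref{ass:HS} hold. If $n\eps_n\to\infty$, then $\norm{\hat V_n-V}\to0$ in probability.
\end{theorem}

\begin{proof}
Again we verify \eqref{eq:negligible}. The sets $\mathcal B_X$, $\mathcal B_Y$ do not depend on the order of the observations, and five index sets of size $\lceil n/5\rceil$ cover the sample. It therefore suffices to treat the quantity $\Delta_n'(M)$ obtained from $\Delta_n(M)$ by restricting the sum to $i\le\lceil n/5\rceil$. Let $n\ge4$ be so large that $\kappa_n\le1$.

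\emph{Step 1: hiding the pairing.} Extend the sample to an infinite i.i.d.\ sequence. Let $N_1,N_2,N_3$ be Poisson variables with mean $\lambda=n/4$, independent of each other and of the data. From three consecutive groups of $N_1$, $N_2$ and $N_3$ observations, keep both coordinates, only $X$, and only $Y$, respectively. Shuffle the retained $X$-values and the retained $Y$-values uniformly and independently. This gives lists $x_1,\dots,x_a$ and $y_1,\dots,y_b$ with $a=N_1+N_2$, $b=N_1+N_3$. Let $\Pi$ be the matching formed by the $N_1$ edges $(i,j)$ for which $x_i$ and $y_j$ come from the same observation.

Put $w_{(i,j)}=L(x_i,y_j)/\lambda$. Given $a$, $b$ and $N_1=m$, the matching is uniform among $\binom am\binom bm m!$ possibilities. Hence, at a matching $\pi$ with $m$ edges, the joint density of $(a,b,\Pi)$ and the lists with respect to counting measure and $P_X^{a}\otimes P_Y^{b}$ is
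\[
\frac{\mathrm e^{-3\lambda}\lambda^{a+b-m}}{m!\,(a-m)!\,(b-m)!}\cdot\frac{\prod_{(i,j)\in\pi}L(x_i,y_j)}{\binom am\binom bm m!}
=\frac{\mathrm e^{-3\lambda}\lambda^{a+b}}{a!\,b!}\prod_{e\in\pi}w_e .
\]
So, given the lists, $\PP(\Pi=\pi)$ is proportional to $\prod_{e\in\pi}w_e$ on the set of matchings of all sizes. The map $\pi\mapsto\pi\setminus F$ is injective on the matchings that contain $F$. Therefore \eqref{eq:spread} holds conditionally on the lists.

The endpoints of an edge outside $\Pi$ come from different observations. For edges in $\Pi$ we use $\min\{w,1\}^2\le w$. This gives
\[
\EE\Omega\le\EE[ab]\,\frac\chi{\lambda^2}+\EE[N_1]\,\frac\chi\lambda=\Big(5+\frac1\lambda\Big)\chi\le6\chi .
\]

\emph{Step 2: heavy pairs.} With probability tending to one, $N_1\ge n/5$ and $N_1+N_2+N_3\le n$. Then the lists are part of the sample. So for $f\in\mathcal B_X$, $g\in\mathcal B_Y$, the functions $f/\sqrt n$, $g/\sqrt n$ are admissible in Proposition~\ref{prop:matching} with $\kappa=\kappa_n$. Also $\Omega\le\Lambda^{1/4}$, except with probability $6\chi\Lambda^{-1/4}$. Write $L_i=L(X_i,Y_i)$. With probability at least $1-6\chi\Lambda^{-1/4}-o(1)$ we obtain, for all such $f$ and $g$,
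\[
\frac1n\sum_{i\le\lceil n/5\rceil}u_i^2\,\one\{u_i^2\ge16\Lambda L_i\}\le C\big(\sqrt{\kappa_n}+\Lambda^{-1/4}\big).
\]

\emph{Step 3: light pairs.} The other terms of $\Delta_n'(M)$ have $M^2\le u_i^2<16\Lambda L_i$. Whatever $f$ and $g$ are, they contribute at most
\[
\frac{16\Lambda}n\sum_{i=1}^nL_i\one\{16\Lambda L_i>M^2\}.
\]
The expectation of this bound does not depend on $n$, and it tends to zero as $M\to\infty$ because $\EE L_1=\chi<\infty$. Letting $n\to\infty$, then $M\to\infty$, and finally $\Lambda\to\infty$ proves \eqref{eq:negligible} for $\Delta_n'$. Proposition~\ref{prop:reduction} finishes the proof.
\end{proof}

\section{Canonical functions and mean square contingency}\label{sec:consequences}

\subsection{Convergence of the canonical functions}

Passing from $\hat\xi_j$ to $\hat f_j\in L^2(P_X)$ involves the operator $C_X^{1/2}(\hat C_X+\eps_n)^{-1/2}$, whose norm we do not control in the range of Theorem~\ref{thm:main}. The leave-one-out bound of Proposition~\ref{prop:loo} takes the place of such control.

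\begin{corollary}\label{cor:functions}
Under the hypotheses of Theorem~\ref{thm:compact} or of Theorem~\ref{thm:main}, $\sup_j|\hat\rho_j-\rho_j|\to0$. If $\rho_j>0$ is a simple singular value, then for a suitable common sign of $(\hat\xi_j,\hat\eta_j)$,
\[
\norm{\hat\xi_j-\xi_j}_{\HH_X}+\norm{\hat\eta_j-\eta_j}_{\HH_Y}\to0,\qquad
S_n:=\Var(\hat f_j-f_j)+\Var(\hat g_j-g_j)\to0
\]
in probability.
\end{corollary}

\begin{proof}
Singular values, and singular vectors of simple positive singular values, depend continuously on the operator. It remains to treat
\[
S_n=\Var\hat f_j+\Var\hat g_j+2-2c_n,\qquad c_n=\Cov(\hat f_j,f_j)+\Cov(\hat g_j,g_j).
\]
Lemma~\ref{lem:weak} with $\xi=\hat\xi_j$ and $h=f_j$, and its analogue for $Y$, give $c_n\to2$. For small $\gamma>0$, the event $E_n$ of Proposition~\ref{prop:loo} has probability tending to one. So does $E_n'=E_n\cap\{c_n\ge2-\delta\}$ for every $\delta>0$. That proposition yields
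\[
\limsup_n\EE[S_n\one_{E_n'}]\le2+2-2(2-\delta)=2\delta .
\]
Since $S_n\ge0$, Markov's inequality shows that $S_n\to0$.
\end{proof}

\subsection{Convergence in Hilbert--Schmidt norm}

The statistic $\norm{\hat V_n}_{HS}^2$ is the estimator of the mean square contingency proposed in \cite{FGSS}. It requires stronger regularization, and in that range the effective dimension argument of \cite{Caponnetto} is accurate enough.

\begin{corollary}\label{cor:HS}
Let Assumptions~\ref{ass:kernel} and~\ref{ass:HS} hold. If $\liminf_nn\eps_n^2>0$, then $\norm{\hat V_n-V}_{HS}\to0$ in probability.
\end{corollary}

\begin{proof}
Let $R_X=(C_X+\eps_n)^{-1/2}$ and $\psi_X=R_X\big(k_X(X,\cdot)-\EE k_X(X,\cdot)\big)$. Then $\norm{\psi_X}^2\le4/\eps_n$, and $\EE\norm{\psi_X}^2=\mathcal N_X(\eps_n)$, where $\mathcal N_X(\eps)=\tr C_X(C_X+\eps)^{-1}$. Since $C_X$ has finite trace, $\eps\mathcal N_X(\eps)\to0$ as $\eps\to0$. Therefore
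\[
\frac{\EE\norm{\psi_X}^4}n\le\frac{4\eps_n\mathcal N_X(\eps_n)}{n\eps_n^2}\to0,\qquad \EE\norm{P_n\psi_X}^2=\frac{\mathcal N_X(\eps_n)}n\to0 .
\]
By the Cauchy--Schwarz and Chebyshev inequalities,
\[
R_Y(\hat C_{YX}-C_{YX})R_X=(P_n-P)(\psi_Y\otimes\psi_X)-P_n\psi_Y\otimes P_n\psi_X
\]
tends to zero in Hilbert--Schmidt norm. The same holds for $R_X(\hat C_X-C_X)R_X$, whence $\norm{R_X^{-1}(\hat C_X+\eps_n)^{-1/2}}\le1+o_P(1)$. As $\norm{R_YC_{YX}R_X}_{HS}\le\norm V_{HS}$, we get $\norm{\hat V_n}_{HS}\le\norm V_{HS}+o_P(1)$. Theorem~\ref{thm:main} and a finite rank approximation of $V$ now give $\scalar{\hat V_n}{V}_{HS}\to\norm V_{HS}^2$. The claim follows by expanding $\norm{\hat V_n-V}_{HS}^2$.
\end{proof}

Table~\ref{tab:summary} lists the three conditions.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\caption{Conditions on $\eps_n\to0$ for consistency. In \cite{FBG,FGSS} the condition is $n^{1/3}\eps_n\to\infty$ in each row.}\label{tab:summary}
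\small
\begin{tabular}{|l|l|l|}
\hline
Distributions & Mode of convergence & Condition\\ \hline
$T$ compact & operator norm; $\hat f_j,\hat g_j$ in $L^2$ & $\liminf n\eps_n/\log n>0$\\ \hline
$\chi<\infty$ & operator norm; $\hat f_j,\hat g_j$ in $L^2$ & $n\eps_n\to\infty$\\ \hline
$\chi<\infty$ & Hilbert--Schmidt norm & $\liminf n\eps_n^2>0$\\ \hline
\end{tabular}
\end{table}

\section{Optimality of the conditions}\label{sec:optimality}

We show that whenever a sequence $\eps_n$ violates a condition in Table~\ref{tab:summary}, consistency fails for one fixed distribution in the corresponding class. The kernels have to be rich enough for this.

\begin{assumption}[Interpolation]\label{ass:interp}
There are $\beta>0$ and points $x_1,x_2,\ldots\in\mathcal X$ such that, for every finitely supported sequence $c$, some $f\in\HH_X$ satisfies $f(x_k)=c_k$ for all $k$ and $\norm f^2\le\beta\sum_kc_k^2$. The same holds for $\HH_Y$ with points $y_1,y_2,\dots$
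\end{assumption}

\begin{example}
Let $k_X(x,x')=\varphi(x-x')$ on $\RR^d$, with $\varphi(0)=1$ and $\varphi$ vanishing at infinity. Choose the points inductively so that $\sum_{l\ne k}|\varphi(x_k-x_l)|\le1/2$ for all $k$. Their Gram operator on $\ell^2$ has spectrum in $[1/2,3/2]$, so the assumption holds with $\beta=2$. This covers the Gaussian, Laplace and Mat\'ern kernels.
\end{example}

\subsection{A family of distributions}\label{sec:family}

Identify both $x_k$ and $y_k$ with $k\in\NN$. Partition $\NN$ into finite blocks $D_0=\{1,2\},D_1,D_2,\dots$, and let $\mu$ spread the mass $p_r=2^{-r-1}$ uniformly over $D_r$. Let $\alpha\colon\NN\to[0,1/2]$ take the value $\alpha_r$ on $D_r$, where $\alpha_r\to0$. With $\nu=(1-\alpha)\mu$ and $z=\sum_k\nu(k)\in[1/2,1]$, define
\[
P(k,l)=\alpha(k)\mu(k)\one\{k=l\}+\nu(k)\nu(l)/z .
\]
Both marginals are $\mu$, and
\[
Th=\alpha h+z^{-1}\scalar{1-\alpha}{h}_{L^2(\mu)}(1-\alpha)
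\]
is positive and compact. By Assumption~\ref{ass:interp} the kernel spaces are dense in $L^2(\mu)$. So the positive $\rho_j$ are the positive eigenvalues of $T$ on the functions with mean zero.

Suppose that $\alpha_0>\alpha_r$ for all $r\ge1$. Then $\rho_1=\alpha_0$ is simple, and $f_1=g_1=\sqrt2(\one_{\{1\}}-\one_{\{2\}})$. Indeed, the quadratic form of $T$ is at most $\alpha_0\norm h^2$ on the hyperplane orthogonal to $1-\alpha$. Hence the constants are the only eigenfunctions with a larger eigenvalue. If $Th=\alpha_0h$, then evaluation on $D_0$ gives $\scalar{1-\alpha}h=0$. Thus $(\alpha-\alpha_0)h=0$, and $h$ is a multiple of the stated function.

\subsection{Spurious correlations}

Suppose that for some $k,l$ the sets $\{i:X_i=k\}$ and $\{i:Y_i=l\}$ coincide and have $m$ elements, $1\le m\le n/2$. The interpolants of $\one_{\{k\}}$ and $\one_{\{l\}}$ then agree on the sample, with empirical variance at least $m/(2n)$. Inserting them into \eqref{eq:kcca} gives
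\begin{equation}\label{eq:spurious}
\hat\rho_1\ge\big(1+2\beta n\eps_n/m\big)^{-1}.
\end{equation}

\subsection{Lower bounds}

\begin{theorem}\label{thm:lower}
Let Assumptions~\ref{ass:kernel} and~\ref{ass:interp} hold.
\begin{enumerate}[(i)]
\item If $\liminf n\eps_n/\log n=0$, then there is a distribution with compact $T$ and simple $\rho_1>0$ for which neither $\hat\rho_1-\rho_1$ nor, for any choice of signs, $\Var(\hat f_1-f_1)+\Var(\hat g_1-g_1)$ tends to zero in probability. In particular, $\norm{\hat V_n-V}$ does not.
\item If $\liminf n\eps_n<\infty$, then the same happens for a distribution with bounded density $L$.
\item If $\liminf n\eps_n^2=0$, then there are independent $X$ and $Y$, so that $V=0$, for which $\norm{\hat V_n}_{HS}\to\infty$ in probability along a subsequence.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the family of \S\ref{sec:family}. In each case we choose sample sizes $n_1<n_2<\dots$ from a subsequence realizing the lower limit, and adapt the size of $D_r$ to $n_r$. The estimates for block $r$ do not depend on the sizes of the other blocks.

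(i) Let $\alpha_r=1/(r+2)$, so that $\rho_1=1/2$. Fix $r\ge1$, and put $m=\lceil rn\eps_n\rceil$ and $|D_r|=\lceil p_rn/m\rceil$. Along the subsequence $m=o(\log n)$, and for large $n$ the atoms of $D_r$ have mass between $m/(2n)$ and $m/n$. Let $N$ count those $k\in D_r$ for which exactly $m$ observations equal $(k,k)$ and no other observation has a coordinate $k$. For large $n$,
\[
\EE N\ge\frac{p_rn}m\binom nm\Big(\frac{\alpha_rm}{2n}\Big)^m\Big(1-\frac{2m}n\Big)^n\ge\frac{p_rn}m\Big(\frac{\alpha_r}{2\mathrm e^4}\Big)^m=n^{1-o(1)} .
\]
Take $n=n_r$ so large that the lower bound exceeds $n^{3/4}$. Changing one observation changes $N$ by at most $4$, so the variance of $N$ is at most $8n$ by the Efron--Stein inequality. Hence $\PP(N=0)\le8/\sqrt{n_r}$. By \eqref{eq:spurious}, $\hat\rho_1\ge(1+2\beta/r)^{-1}$ when $N\geq1$. Thus $\hat\rho_1\to1$ along $(n_r)$.

(ii) Let $n\eps_n\le K$ along the subsequence. Put $\alpha_0=1/(2+4\beta K)$ and $\alpha_r=0$ for $r\ge1$. Then $L\le4$. Choose $n_r\ge r/p_r^2$ and $|D_r|=n_r^3$. With probability at least $1-\mathrm e^{-r}$, some observation falls into $D_r\times D_r$. With probability at least $1-1/n_r$, no value in $D_r$ is repeated among the $X_i$, or among the $Y_i$. On both events, \eqref{eq:spurious} with $m=1$ gives $\hat\rho_1\ge2\alpha_0=2\rho_1$.

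We turn to the canonical functions in (i) and (ii), and suppose that they converge. Then $F=\hat f_1-P\hat f_1$ converges to $f_1$ at the two points of $D_0$. Since $\Var_nF\le1$, the means $P_nF$ are bounded in probability. As $f_1$ is supported on $D_0$, it follows that $\Cov_n(F,f_1)=P_n(Ff_1)-P_nF\,P_nf_1\to1$. Therefore
\[
\Var_n(\hat f_1-f_1)\le1+\Var_nf_1-2\Cov_n(F,f_1)\to0,
\]
and likewise for $\hat g_1$. This forces $\hat\rho_1=|\Cov_n(\hat f_1,\hat g_1)|\to\rho_1$, a contradiction.

(iii) Let $\alpha\equiv0$ and $b=\max\{\eps_n,n^{-3/4}\}$. Choose $n=n_r\ge r/p_r^2$ with $nb^2\le p_r^2/r$, and put $|D_r|=\lceil p_r/b\rceil$. The atoms of $D_r$ have mass at most $b$, and $nb\ge n^{1/4}$. By Chernoff's bound, the following holds with probability tending to one: each $k\in D_r$ occurs at most $2nb$ times in either coordinate, and at least $np_r^2/2$ observations lie in $D_r\times D_r$.

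On this event, let $N_{kl}$ count the observations equal to $(k,l)\in D_r\times D_r$. If $N_{kl}\ge1$, then
\[
\Cov_n\big(\one\{X=k\},\one\{Y=l\}\big)\ge N_{kl}/n-4b^2\ge N_{kl}/(2n).
\]
For $c\in\RR^{D_r}$, extended by zero, let $Q_Xc$ be the image of its minimum norm interpolant under $(\hat C_X+\eps_n)^{1/2}$. This defines a linear map with $\norm{Q_X}^2\le(2+\beta)b$. The above covariances are entries of $Q_Y^*\hat V_nQ_X$, so
\[
(2+\beta)^2b^2\norm{\hat V_n}_{HS}^2\ge\sum_{k,l\in D_r}\frac{N_{kl}^2}{4n^2}\ge\frac{p_r^2}{8n}.
\]
Consequently $\norm{\hat V_n}_{HS}^2\ge r/(8(2+\beta)^2)$.
\end{proof}

\section{Conclusion}

For bounded kernels with the interpolation property, Table~\ref{tab:summary} describes exactly which null sequences $\eps_n$ make kernel CCA consistent over each of the two classical classes of distributions. The admissible order is $\log n/n$ under compactness, and anything of larger order than $1/n$ under finite mean square contingency. For estimating the mean square contingency itself by $\norm{\hat V_n}_{HS}^2$, the order is $n^{-1/2}$.

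These thresholds concern whole classes, and a particular distribution may tolerate smaller parameters. We have not treated unbounded kernels, which \cite{FBG} allows under a moment condition, nor data-driven parameters. We also leave open whether $n\eps_n\to\infty$ suffices when $T$ belongs only to a Schatten class of order larger than two.

\appendix

\section{Proof of Proposition~\ref{prop:matching}}\label{app:matching}

By \eqref{eq:spread}, edges of weight zero almost surely do not belong to $\Pi$, and we discard them. Let $\DD=\{2^{-k}:k=0,1,\dots,\ 4^{-k}\le\kappa\}$.

\emph{Step 1: items and levels.} An \emph{item} is a pair $(e,t)$ of an edge and a number $t\in\DD$ with
\[
s=s(e,t):=t^2/w_e\ge\Lambda .
\]
Its \emph{level} is the integer $\ell$ determined by
\begin{equation}\label{eq:level}
t^2\le2^{-\ell}\log s<2t^2 .
\end{equation}
Since $\log s\ge1$, we have $2^{-\ell}<2t^2\le2\kappa$. From now on $\ell$ ranges over the integers with $2^{-\ell}<2\kappa$, so $\ell\ge0$. Items of level at most $\ell$ have $t$ in
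\[
\DD_\ell=\{t\in\DD:\ 2t^2>2^{-\ell}\},\qquad|\DD_\ell|\le\ell+1 .
\]
In sums and products over items, $w$, $t$ and $s$ refer to the running item.

\emph{Step 2: certificates.} A \emph{profile} of level $\ell$ is a vector of integers $0\le m(t)\le66/t^2$, $t\in\DD_\ell$. Each entry has at most $2^{\ell+8}$ possible values, so there are at most $\exp((\ell+8)^2)$ profiles.

Let $m$ be a profile, and let $\II$ be a set of items of level at most $\ell$, each with one of the eight marks $(\sigma,\sigma')\in\{-1,0,1\}^2\setminus\{(0,0)\}$. Let $\tilde f$ be the element of minimal norm among all $h\in\Hb_X$ that satisfy
\begin{equation}\label{eq:profile}
\sum_{i=1}^a\big(4|h(x_i)|/t-1\big)_+\le m(t)\qquad\text{for all }t\in\DD_\ell,
\end{equation}
and $\sigma h(x_i)\ge t$ for all $((i,j),t)\in\II$ with $\sigma\ne0$. Define $\tilde g\in\Hb_Y$ in the same way, using $y_j$ and $\sigma'$. We only consider pairs $(m,\II)$ for which both of these closed convex sets are nonempty.

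Let $\mathcal P(m,\II)$ consist of the items $((i,j),t)$ of level $\ell$ with $|\tilde f(x_i)|\ge t/2$ and $|\tilde g(y_j)|\ge t/2$. By \eqref{eq:profile}, it contains at most $m(t)^2$ items with a given $t$. Since $ws^{1/2}=t^2s^{-1/2}$,
\begin{equation}\label{eq:Q}
Q(m,\II):=\sum_{\mathcal P(m,\II)}ws^{1/2}\le\Lambda^{-1/2}\sum_{t\in\DD_\ell}t^2m(t)^2 .
\end{equation}
We also put
\[
Z_\ell=8\sum_{\text{items of level}\,\le\,\ell}ws^{-2}.
\]
A \emph{certificate} of level $\ell$ is a triple $(m,\II,\JJ)$, where $\JJ\subset\mathcal P(m,\II)$ and the items in $\II$ and $\JJ$ involve $|\II|+|\JJ|$ distinct edges. Its \emph{value} is
\[
\exp\big(-Z_\ell-Q(m,\II)\big)\prod_{\II}s^{-2}\prod_{\JJ}s^{1/2}.
\]
None of these objects depends on $\Pi$. We call a certificate \emph{realized} if all its edges belong to $\Pi$.

By \eqref{eq:spread}, this has probability at most $\prod_\II w\prod_\JJ w$. Summing first over $\JJ$ and then over the marked sets $\II$, we use
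\[
\sum_\JJ\prod_\JJ ws^{1/2}\le\exp Q(m,\II),\qquad\sum_\II\prod_\II ws^{-2}\le\exp Z_\ell .
\]
Thus the expected total value of the realized certificates of level $\ell$ is at most the number of profiles. By Markov's inequality, with probability at least $1-\sum_\ell\exp(-(\ell+8)^2)\ge1-\kappa$, every realized certificate of every level $\ell$ has value at most $\exp(2(\ell+8)^2)$. This means that
\begin{equation}\label{eq:certificate}
\frac12\sum_\JJ\log s\le2\sum_\II\log s+Z_\ell+Q(m,\II)+2(\ell+8)^2 .
\end{equation}
We work on this event.

\emph{Step 3: the certificates of a given pair.} Let $f,g$ be admissible, so that $u_e\le\sqrt\kappa$. For each $e\in\Pi$ with $u_e^2\ge4\Lambda w_e$, choose $t\in\DD$ with $t\le u_e<2t$. Then $(e,t)$ is an item. Let $\Gamma$ be the set of these items, and $\Gamma_\ell$ its part of level $\ell$. The sum to be bounded is at most $4\sum_\Gamma t^2$.

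For $t\in\DD$ set
\[
m(t)=\Big\lceil\sum_i\big(4|f(x_i)|/t-1\big)_++\sum_j\big(4|g(y_j)|/t-1\big)_+\Big\rceil .
\]
For $v\ge0$ we have $\sum_{t\in\DD}t^2(4v/t-1)_+\le4v\sum_{t<4v}t\le32v^2$. Hence
\begin{equation}\label{eq:msum}
\sum_{t\in\DD}t^2m(t)\le64+\tfrac43\le66,
\end{equation}
and the restriction of $m$ to each $\DD_\ell$ is a profile.

Apply Lemma~\ref{lem:compress} to $f$, going through the levels in increasing order up to the largest one that occurs in $\Gamma$. The set $F_\ell$ is given by \eqref{eq:profile}. Each $((i,j),t)\in\Gamma_\ell$ supplies the test $(\sigma\phi_X(x_i),t,t/2)$, where $\sigma$ is the sign of $f(x_i)$. Do the same for $g$. Let $\II\subset\Gamma$ consist of the items selected in at least one of the two runs. Mark each with its two signs, putting $0$ for a run in which it was not selected. The lemma gives
\begin{equation}\label{eq:Isum}
\sum_\II t^2\le8\kappa .
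\end{equation}
Let $\II_{\le\ell}$ be the part of $\II$ of level at most $\ell$. The two elements provided by the lemma at level $\ell$ are exactly the functions $\tilde f,\tilde g$ attached to $(m,\II_{\le\ell})$. Therefore $\Gamma_\ell\subset\mathcal P(m,\II_{\le\ell})$. The items of $\Gamma$ have distinct edges, all in $\Pi$, so $(m,\II_{\le\ell},\Gamma_\ell\setminus\II)$ is a realized certificate.

\emph{Step 4: summation.} Multiply \eqref{eq:certificate} for these certificates by $2^{-\ell}$ and sum over $\ell$. By \eqref{eq:level}, the left side is at least $\frac12\sum_{\Gamma\setminus\II}t^2$. For an item of level $\ell'$ we have $\sum_{\ell\ge\ell'}2^{-\ell}<4t^2/\log s\le4t^2$. With \eqref{eq:Isum}, \eqref{eq:Q} and \eqref{eq:msum}, the four terms on the right are bounded as follows:
\begin{align*}
\sum_\ell2^{-\ell}\cdot2\sum_{\II_{\le\ell}}\log s&\le8\sum_\II t^2\le64\kappa,\\
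\sum_\ell2^{-\ell}Z_\ell&\le32\sum_{\text{items}}ws^{-2}t^2=32\sum_{\text{items}}\frac{w^2}s\le\frac{43\,\Omega}\Lambda,\\
\sum_\ell2^{-\ell}Q(m,\II_{\le\ell})&\le\frac4{\sqrt\Lambda}\sum_{t\in\DD}t^4m(t)^2\le\frac{4\cdot66^2}{\sqrt\Lambda},\\
\sum_\ell2^{-\ell}\cdot2(\ell+8)^2&\le C\sum_\ell2^{-\ell/2}\le C\sqrt\kappa .
\end{align*}
In the second line we used that an edge occurring in an item has $w_e\le1$, and that the values $1/s$ of its items add up to at most $4/(3\Lambda)$. Adding \eqref{eq:Isum}, we arrive at $\sum_\Gamma t^2\le C(\sqrt\kappa+(1+\Omega)/\sqrt\Lambda)$. \qed

\section{Probabilistic bounds}

The first proposition is a standard application of symmetrization and of the contraction principle \cite[Thm.~4.12]{Ledoux}. The latter states that applying $1$-Lipschitz maps which fix the origin to the coordinates of a bounded set $A\subset\RR^n$ increases $\EE\sup_{a\in A}|\sum_i\sigma_ia_i|$ by at most a factor two, where the $\sigma_i$ are independent random signs.

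\begin{proposition}\label{prop:ulln}
Let $f$ and $g$ range over the balls of radius $\sqrt{n\kappa_n}$ in $\Hb_X$ and $\Hb_Y$, and let $[\,\cdot\,]$ denote clipping at level $M$. For $h\in L^2(P_X)$,
\begin{align*}
\EE\sup_f|(P_n-P)(fh)|+\EE\sup_f|(P_n-P)([f]h)|&\le C\sqrt{\kappa_n}\,\norm h_{L^2},\\
\EE\sup_f|(P_n-P)[f]^2|+\EE\sup_{f,g}|(P_n-P)([f][g])|&\le CM\sqrt{\kappa_n}.
\end{align*}
\end{proposition}

\begin{proof}
By symmetrization it suffices to bound the Rademacher averages. For the functions $fh$ the average is
\[
\sqrt{n\kappa_n}\;\EE\Big\|\frac1n\sum_i\sigma_ih(X_i)\phi_X(X_i)\Big\|\le\sqrt{\kappa_n}\,\norm h_{L^2}.
\]
The value of $[f]h$ at $X_i$ is that of $fh$ clipped at $M|h(X_i)|$, so contraction gives the first line. In particular, the averages for $[f]$ and $[f]\pm[g]$ are at most $C\sqrt{\kappa_n}$. Squaring is $4M$-Lipschitz on $[-2M,2M]$, and $4[f][g]=([f]+[g])^2-([f]-[g])^2$. A second contraction gives the second line.
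\end{proof}

The next proof adapts the leave-one-out technique for kernel regression, see \cite{Zhang}, to an eigenvalue problem.

\begin{proposition}\label{prop:loo}
Fix $j$ and $\gamma>0$. Let $E_n$ be the event that $\hat\rho_j\ge\gamma$ and $|\hat\rho_j-\hat\rho_k|\ge\gamma$ for all $k\ne j$. If $n\eps_n\to\infty$, then
\[
\limsup_{n\to\infty}\EE\big[(\Var\hat f_j+\Var\hat g_j)\one_{E_n}\big]\le2 .
\]
\end{proposition}

\begin{proof}
Add an independent observation $(X_{n+1},Y_{n+1})$. For $r\in\{n,n+1\}$ define self-adjoint operators on $\HH_X\oplus\HH_Y$ through their quadratic forms at $v=(f,g)$:
\[
\scalar v{A_rv}=2r\Cov_r(f,g),\qquad\scalar v{B_rv}=r\Var_rf+r\Var_rg+n\eps_n\norm v^2 .
\]
Note that $|\scalar v{A_rv}|\le\scalar v{B_rv}$, and write $\norm v_B^2=\scalar v{B_nv}$. The nonzero eigenvalues of the problem $A_nv=\rho B_nv$ are the nonzero numbers $\pm\hat\rho_k$. The vector $h=(\hat f_j,\hat g_j)/\sqrt{2n}$ belongs to $\hat\rho_j$, and $\norm h_B=1$. Let
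\[
Wv=\sqrt{\tfrac n{n+1}}\,\big(f(X_{n+1})-P_nf,\ g(Y_{n+1})-P_ng\big)\in\RR^2,
\]
and let $S$ exchange the two coordinates of $\RR^2$. The update formula for empirical covariances and Assumption~\ref{ass:kernel} give
\[
A_{n+1}=A_n+W^*SW,\qquad B_{n+1}=B_n+W^*W,\qquad|Wv|^2\le4\norm v^2\le\kappa_n\norm v_B^2 .
\]
Hence the Rayleigh quotients of the two problems differ by at most $2\kappa_n$. Let $\kappa_n<\gamma/4$. By the min-max principle, on $E_n$ the $j$th largest eigenvalue $\rho'$ of $A_{n+1}v=\rho B_{n+1}v$ is positive and simple, and $|\rho'-\hat\rho_j|<\gamma/2$.

Whenever $\rho'$ is positive and simple, let $h'=(f',g')$ be its eigenvector with $\scalar{h'}{B_{n+1}h'}=1$. Otherwise put $h'=0$. On $E_n$, write $h'=\theta h+v$ with $\scalar v{B_nh}=0$. From
\[
(A_n-\rho'B_n)h'=W^*(\rho'-S)Wh'
\]
and the spectral gap we obtain $\frac\gamma2\norm v_B\le2\sqrt{\kappa_n}\,|Wh'|$. As $|Wh'|^2\le\kappa_n$, it follows that
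\[
|Wv|\le\frac{4\kappa_n}\gamma|Wh'|,\qquad\theta^2=1-|Wh'|^2-\norm v_B^2\ge1-\kappa_n-\frac{16\kappa_n^2}{\gamma^2}.
\]
Consequently, with a deterministic $o(1)$,
\begin{equation}\label{eq:loo}
|Wh|^2\one_{E_n}\le(1+o(1))\,|Wh'|^2 .
\end{equation}

The variables $d_i=(f'(X_i)-P_{n+1}f')^2+(g'(Y_i)-P_{n+1}g')^2$, $i\le n+1$, are exchangeable, and their sum is at most one. Since $|Wh'|^2=\frac{n+1}nd_{n+1}$, we get $\EE|Wh'|^2\le1/n$. On the other hand, the conditional expectation of $|Wh|^2$ given the first $n$ observations is at least $(\Var\hat f_j+\Var\hat g_j)/(2(n+1))$. Taking expectations in \eqref{eq:loo} proves the claim.
\end{proof}

\end{document}
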